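\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,cite}

\newcommand{\pt}{\ensuremath{p_{\rm T}}}
\newcommand{\vpt}{\mathbf{p}_{\rm T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\PB}{{\rm PB}}
\def\cascade{{\sc Cascade3}}
\def\powheg{{\sc Powheg}}
\def\mcatnlo{{\sc mc@nlo}}

\begin{document}

\title{Drell-Yan production in the parton branching method at NNLO+N$^3$LL with positive-weight \powheg\ matching}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Transverse momentum dependent (TMD) parton distributions from the Parton Branching (PB) method have so far been matched to Drell-Yan (DY) production at next-to-leading order. We construct a fully differential matching of the \powheg\ type at next-to-next-to-leading order (NNLO). All events have the same positive weight, and there is no matching scale and no double counting. After showering, the DY \pt\ spectrum has next-to-next-to-next-to-leading logarithmic (N$^3$LL) accuracy. To obtain this we show that angular-ordered PB evolution can reproduce the TMDs of Collins, Soper and Sterman at any logarithmic order. This requires a calculable correction to the relation between branching scale and emitted transverse momentum, starting at NNLL. The results are analytic, and no numerical implementation is reported.
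\end{abstract}

\section{Introduction}

A prediction for the Drell-Yan (DY) transverse momentum spectrum has to join two calculations: fixed-order perturbation theory, which holds when \pt\ is comparable to the mass $Q$ of the lepton pair, and the resummation of Collins, Soper and Sterman (CSS)~\cite{CSS}, which holds for $\pt\ll Q$. The Parton Branching (PB) method~\cite{PB1,PB2} describes the second region by TMDs that come with their own parton shower, available in \cascade~\cite{Cascade}. In~\cite{PBZ} these TMDs were matched to next-to-leading order (NLO) with \mcatnlo. In~\cite{Source} the same was done with \powheg~\cite{Nason,FNO}, using a matching scale of 19~GeV. That work left two problems open: higher orders are missing at large \pt, and the angular-ordered shower can emit partons harder than the \powheg\ emission. Since then the NNLL coefficients have been included in the PB Sudakov form factor~\cite{PBNNLL,PBNNLL2}. The matching is still done at NLO, and its scales influence the extracted TMDs~\cite{Favart}.

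For collinear showers, NNLO matching is provided by MiNNLO$_{\rm PS}$~\cite{MiNNLO} and by {\sc Geneva}, which also includes N$^3$LL resummation of \pt\ before the shower~\cite{Geneva,Geneva2}. The existing NNLO schemes produce negative weights~\cite{Moments}. Weights that are positive by construction have been achieved at NLO~\cite{ESME}. At higher orders, positive samples have been obtained by reweighting a shower to finitely many moments of selected distributions~\cite{Moments,Moments2}, which is not a fully differential matching.

In this paper we match PB-TMDs to the fully differential NNLO calculation with equal positive weights, and keep N$^3$LL accuracy for the DY \pt\ after the shower. We first determine the PB evolution that reproduces the complete CSS TMD, including its collinear coefficient functions. We then describe the matching and derive its accuracy. As in~\cite{FNO}, accuracy is meant order by order in $\alpha_s$ and up to power corrections in hadronic scales. Quarks are massless and the collinear densities are taken to be positive.

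\subsection{PB-TMDs at any logarithmic order}
\label{sec:tmd}

We write $a=\alpha_s/2\pi$ and $X=\sum_n a^nX^{(n)}$. The notation $X(t)$ means that the coupling is taken at the squared scale $e^t$. A dot or $\partial$ denotes $d/dt$, so that $\dot a=-\beta_0a^2+\dots$ with $\beta_0=(11C_A-2n_f)/6$. Let $F$ be the flavour vector of TMDs $\cA_i(x,\mathbf k_t,\mu)$ after the Mellin transform $\int dx\,x^{N-1}$ and the Fourier transform to impact parameter $b$. We set $T=\ln\mu^2$ and $t_b=\ln(b_0^2/b^2)$, with $b_0=2e^{-\gamma_E}$.

The CSS result is
\begin{equation}
F^{\rm CSS}=\exp\Big\{-\frac12\int_{t_b}^{T}dt\,\big[A(t)(T-t)+B(t)\big]\Big\}\,C(t_b)f(t_b).
\label{css}
\end{equation}
Here $A$ and $B$ are diagonal in flavour, with $A^{(1)}=2C_F$ for quarks and $2C_A$ for gluons. The matrix $C$ contains the coefficient functions, and the $\overline{\rm MS}$ densities obey $\dot f=\gamma f$. The product $Cf$ therefore evolves with the matrix
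\[
\Gamma=\dot CC^{-1}+C\gamma C^{-1}.
\]

We use the known large-$N$ behaviour of these quantities. Up to terms $\Ord(\ln^m\!N/N)$ they are diagonal, with
\[
\gamma\simeq-\Gamma_{\rm cusp}\ln\bar N+\gamma_\delta,\qquad C\simeq C_\delta\,\bar N^{2D},\qquad \bar N=Ne^{\gamma_E}.
\]
The first relation is from~\cite{Korchemsky}. In the second, $D$ is the Collins-Soper kernel at $\mu=b_0/b$. It is explicit at two loops~\cite{ESV}, which suffices for N$^3$LL, and is derived to all orders and checked at three loops in~\cite{Kang,delRio}. Since $A=\Gamma_{\rm cusp}-2\dot D$~\cite{BN}, it follows that
\begin{equation}
\Gamma=-A\,S_N+E+\text{regular},\qquad
S_N=\int_0^1dz\,\frac{1-z^{N-1}}{1-z},\qquad E=\gamma_\delta+\frac{\dot C_\delta}{C_\delta}.
\label{largeN}
\end{equation}
We call a Mellin transform $\varphi(N)$ \emph{regular} if $|N|^\nu\varphi(N)$ is square integrable on a line ${\rm Re}\,N=N_0\ge2$ for some $\nu>0$. It then corresponds to an ordinary function of $z$, without $\delta(1-z)$ or plus distributions.

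For $\overline{\rm MS}$ TMDs one has $B^{(1)}=-2\gamma_\delta^{(1)}$, $B^{(2)}=-2\gamma_\delta^{(2)}+\frac12\beta_0\zeta_2A^{(1)}$ and $C_\delta^{(1)}=-\frac14\zeta_2A^{(1)}$~\cite{dFG,ESV}. Hence
\begin{equation}
I\equiv B+2E=\beta_0\zeta_2A^{(1)}a^2+\Ord(a^3).
\label{I}
\end{equation}
This combination is scheme independent. A change of resummation scheme, $F\to h(T)F$, shifts $B$ by $-2\dot h/h$ and $E$ by $\dot h/h$. A change of factorization scheme leaves $Cf$ unchanged.

We now turn to PB evolution, with the coupling taken at the transverse momentum $q$ of the emission and the resolution parameter $z_M\to1$. We generalize the angular-ordering relation $q=(1-z)\mu$ to
\begin{equation}
t+\rho_i(t)=T+2\ln(1-z),\qquad t=\ln q^2,
\label{ordering}
\end{equation}
where $\rho=\Ord(a)$. The evolution equation is $\partial_TF=KF$, with
\begin{align}
K_{ij}&=\delta_{ij}\,d_i(T)+\int_0^1\frac{dz}{1+\dot\rho_i(t)}\Big[P_{ij}(z,t)\,z^{N-1}J_0(bq)-\delta_{ij}\frac{k_i(t)}{1-z}\Big],
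\label{pb}\\
P_{ij}(z,t)&=\delta_{ij}\frac{k_i(t)}{1-z}+R_{ij}(z,t),\nonumber
\end{align}
and $R$ regular. The factor $1/(1+\dot\rho)$ makes $P\,dt\,dz$ the density of branchings. For $\rho=0$ this is the usual PB equation~\cite{PB2,PBNNLL}, except that we do not require $d$ to be tied to $P$ by the momentum sum rule. At $b=0$, $F$ is the integrated TMD $f^\PB$, and we denote $K$ there by $\gamma^\PB$. The boundary condition is $F\to f^\PB$ for $b\mu\to0$.

Write $J(\tau)=J_0(b_0e^{\tau/2})=\theta(-\tau)+j(\tau)$, so that $J_0(bq)=J(t-t_b)$. The function $j$ decays exponentially in both directions, and the Mellin transform of $J_0$ gives
\begin{equation}
\int d\tau\,j(\tau)e^{s\tau}=\frac{G(s)-1}{s},\qquad
G(s)=e^{2\gamma_Es}\,\frac{\Gamma(1+s)}{\Gamma(1-s)}=1-\frac23\zeta_3s^3+\Ord(s^5),
\label{G}
\end{equation}
where $\Gamma(1\pm s)$ is Euler's function. Such generating functions are a standard tool in resummation~\cite{BCdFG}. At each order of an expansion in $a(t_b)$, a running quantity $\varphi(t)$ is a polynomial in $t$. Thus $\int dt\,j(t-t_b)\varphi(t)$ equals $[(G(\partial)-1)/\partial]\,\varphi(t_b)$.

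We choose the soft part of the kernel as
\begin{equation}
\begin{gathered}
G(\partial)\,k=A,\qquad G(\partial)(k\rho)=-I-G'(\partial)\,k,\\
d(T)=-\frac12\Big[B(T)+\int_{t_*}^{T}dt\,k(t)+\frac{G(\partial)-1}{\partial}\,k(T)\Big],
\end{gathered}
\label{soft}
\end{equation}
where $t_*+\rho(t_*)=T$. These equations fix $k$, $\rho$ and $d$ as power series in $a$, and $\rho=\Ord(a)$ by Eq.~(\ref{I}). Our first result is the following.

\medskip\noindent
\emph{With the choice (\ref{soft}) there are a regular kernel $R$ and a matrix $c=1+\Ord(a)$ such that the PB-TMD with $f^\PB=c^{-1}Cf$ equals $F^{\rm CSS}$ to all orders, up to powers of $1/(b\mu)$. With $\rho=0$, no choice of $k$, $d$, $R$ or of the schemes achieves this at NNLL.}
\medskip

The derivation has five steps. We set $u=T-t_b$.

\paragraph{(i) The kernel at large $b\mu$.}
For $u\to\infty$ the Bessel function confines the real emission to $z\to1$. The term $R$ drops out and $z^{N-1}\to1$, with errors that fall exponentially in $u$ and are bounded in step (iv). Using $2\,dz/(1-z)=-(1+\dot\rho)\,dt$ we find
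\[
K\to d+\frac12\int_{-\infty}^{t_*}dt\,k\,(J-1)\to
d-\frac12\int_{t_b}^{t_*}dt\,k+\frac12\,\frac{G(\partial)-1}{\partial}\,k(t_b)\equiv K_\infty .
\]
The derivative of $[(G-1)/\partial]k$ is $A-k$. Moving the argument of the last term from $t_b$ to $T$ and inserting $d$ from Eq.~(\ref{soft}) gives
\[
K_\infty=-\frac12\Big[B(T)+\int_{t_b}^Tdt\,A(t)\Big].
\]
This is the $T$ derivative of the exponent in Eq.~(\ref{css}).

\paragraph{(ii) The PB coefficient function.}
Let $K_0$ equal $\gamma^\PB$ for $u<0$ and $K_\infty$ for $u>0$. Let $U$ solve $\partial_TU=K_0U$ with $U=1$ at $u=0$. The difference $\delta K=K-K_0$ falls exponentially for $u\to\pm\infty$, while $U$ grows polynomially at each order. The ordered exponential
\begin{equation}
c={\rm T}\exp\int_{-\infty}^{\infty}du\;U^{-1}\,\delta K\,U
\label{c}
\end{equation}
therefore converges at each order, and it depends on $b$ only through $a(t_b)$. Up to powers of $1/(b\mu)$ we have $F=U\,c(t_b)f^\PB(t_b)$. This is Eq.~(\ref{css}) with $Cf$ replaced by $cf^\PB$, which evolves with
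\begin{equation}
\Gamma^\PB=\dot c\,c^{-1}+c\,\gamma^\PB c^{-1}.
\label{GammaPB}
\end{equation}
It remains to arrange $\Gamma^\PB=\Gamma$.

\paragraph{(iii) The case $R=0$.}
The kernel is then diagonal, and for each flavour
\[
\ln\frac{F}{f^\PB(T)}=\int_{-\infty}^{t_*}dt\,k(t)\,\big[J(t-t_b)-1\big]\int_0^{z_+}dz\,\frac{z^{N-1}}{1-z},\qquad 1-z_+=e^{(t+\rho-T)/2}.
\]
In the $b$-dependent part the $z$ integral tends to $\frac12(T-t-\rho)-S_N$. We differentiate with respect to $t_b$ using Eq.~(\ref{G}) and the identity $G(\partial)[(t-t_b)k]=G'(\partial)k$, valid at $t=t_b$. The result is
\[
\partial_{t_b}\ln F=A\Big[\frac{T-t_b}{2}-S_N\Big]-\frac12\big[G'(\partial)k+G(\partial)(k\rho)\big].
\]
By step (ii) the left-hand side equals $\frac12[A(T-t_b)+B]+\Gamma^\PB$. Therefore
\begin{equation}
\Gamma^\PB\big|_{R=0}=-A\,S_N-\frac12\big[B+G'(\partial)k+G(\partial)(k\rho)\big]=-A\,S_N+E,
\label{R0}
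\end{equation}
where the last equality is the condition on $\rho$ in Eq.~(\ref{soft}).

\paragraph{(iv) The terms that contain $R$ are regular.}
Let $\|\varphi\|_\nu$ be the $L^2$ norm of $|N|^\nu\varphi(N)$ on the line, with $\nu<1/2$. This is a Sobolev norm in the variable $\ln z$. The running coupling multiplies $R$ by powers of $\ln(1-z)$, which costs an arbitrarily small part of $\nu$. For $b\mu>1$ we have
\[
\|J_0(b\mu(1-z))\,\varphi\|_0\lesssim(b\mu)^{-\nu}\|\varphi\|_\nu,\qquad
\|J_0(b\mu(1-z))\,\varphi\|_\nu\lesssim b\mu\,\|\varphi\|_\nu .
\]
The first bound follows from $|J_0(y)|\le y^{-\nu}$ and Hardy's inequality. The second holds because the multiplier has Lipschitz norm $\Ord(b\mu)$. By interpolation, the norm falls as a power of $b\mu$ for some smaller $\nu>0$. For $b\mu<1$ the multiplier $J_0-1$ has Lipschitz norm $\Ord(b^2\mu^2)$. The $R$-dependent part of $\delta K$ is thus regular, with a norm that falls exponentially in $|u|$. Expanding in $\rho$ produces $u$ derivatives of such terms. In Eq.~(\ref{c}) they are avoided by using $t-2\ln(1-z)$ as the integration variable of each branching, so that $\rho$ enters only the ordering limits.

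The rest of $\delta K$ is $\Ord(|N|^\epsilon)$ times a falling exponential for every small $\epsilon>0$, because $|z^{N-1}-1|\le2(|N|(1-z))^\epsilon$. The coefficients of the polynomials in $U$ are also $\Ord(|N|^\epsilon)$, and they depend on $R$ only through regular terms. A regular function is bounded on any line further to the right, and it stays regular when multiplied by a function that is $\Ord(|N|^\epsilon)$ for all $\epsilon$. Hence every term of Eqs.~(\ref{c}) and (\ref{GammaPB}) that contains $R$ is regular. Together with Eqs.~(\ref{largeN}) and (\ref{R0}), this shows that $\Gamma-\Gamma^\PB$ is regular for any regular $R$.

\paragraph{(v) Induction.}
At order $a^n$, Eq.~(\ref{GammaPB}) involves $c$ only through order $a^{n-1}$. So $\Gamma^{\PB(n)}$ is $R^{(n)}$ plus terms fixed by $k$, $\rho$, $d$ and the lower orders of $R$. We set
\[
R^{(n)}=\Gamma^{(n)}-\Gamma^{\PB(n)}\big|_{R^{(n)}=0},
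\]
which is regular by step (iv). Then $cf^\PB$ and $Cf$ obey the same linear equation. If $f^\PB=c^{-1}Cf$ at one scale, they agree at all scales. This proves the first part of the statement.

\medskip
For the second part, note that the conditions (\ref{soft}) are also necessary. Step (i) fixes $k$ and $d$ from the $\mu$ dependence. A regular $R$ cannot change the constant in Eq.~(\ref{R0}), so the $b$ dependence fixes $\rho$. With $\rho=0$ one would need $I=-G'(\partial)k=\Ord(a^3)$, which contradicts the scheme-independent Eq.~(\ref{I}). The mismatch has the form of a shift in $B^{(2)}$ and is thus an NNLL effect. It is removed by $\rho=-\beta_0\zeta_2a+\dots$, that is
\begin{equation}
q=(1-z)\,\mu\,\Big[1+\frac{\pi^2}{12}\,\beta_0\,\frac{\alpha_s(q)}{2\pi}+\Ord(\alpha_s^2)\Big].
\label{shift}
\end{equation}

This does not contradict the identification of the Sudakov coefficients in~\cite{PBNNLL,PBNNLL2}. It shows that the $\delta(1-z)$ term of $C$, which has to accompany them, is not generated when $q=(1-z)\mu$. Kinematic corrections of order $\alpha_s$ play a similar role in final-state NNLL showers~\cite{PanScales}.

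\subsection{The PB kernel at N$^3$LL}
\label{sec:n3ll}

N$^3$LL accuracy requires $A$ through $a^4$, $B$ and $\Gamma$ through $a^3$, and $C$ and the hard factor through $a^2$. These are the inputs already used in~\cite{Geneva,Geneva2}. Expanding Eq.~(\ref{soft}) gives, to the orders needed,
\begin{equation}
k=A-4\zeta_3\beta_0^3A^{(1)}a^4,\qquad
\rho=-\frac IA+4\zeta_3\beta_0^2a^2,\qquad
d=E-\frac43\zeta_3\beta_0^2A^{(1)}a^3 .
\label{softN3LL}
\end{equation}

To evaluate $c$ we define
\[
\lambda=-2\ln(1-z),\qquad \hat P=Pz^{N-1}-\frac{k}{1-z},\qquad
\langle\varphi\rangle_n=\int_0^1dz\,\hat P^{(n)}(z)\,\varphi(\lambda).
\]
The kernel becomes $K=d+\int dz\,\hat PJ/(1+\dot\rho)+\frac12\int^{t_*}dt\,k\,(J-1)$. By Eq.~(\ref{G}), the zeroth and first moments of $j$ vanish and the second is $-\frac43\zeta_3$. Through $a^2$, the $\hat P$ term therefore contributes to $\int du\,\delta K$ the amount
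\[
\ell=\int dz\int_{t_b-\lambda-\rho}^{t_b}dt\,\hat P
=a\langle\lambda\rangle_1+a^2\Big[\langle\lambda\rangle_2+\beta_0\big\langle\tfrac12\lambda^2-\zeta_2\big\rangle_1\Big].
\]
The last term of $K$ contributes $-\frac12\int d\tau\,\tau\,j(\tau)\,k(t_b+\tau)=-\frac23\zeta_3\beta_0k^{(1)}a^2$.

In the terms of Eq.~(\ref{c}) that are bilinear in $K^{(1)}$, we may replace $J$ by $\theta(-\tau)$. To see this, let $K_\theta$ be $K^{(1)}$ after the replacement, and put $\Delta=K^{(1)}-K_\theta$ and $\Lambda(u)=\int_{-\infty}^u\Delta$. Since $\Lambda(\infty)=0$, the replacement changes $c^{(2)}$ by $\int du\,([K_\theta,\Lambda]+\Delta\Lambda)$. For ${\rm Re}\,s<0$,
\[
L(s)\equiv\int du\,e^{su}\big(K_\theta-\gamma^{(1)}\big)=\frac{\langle e^{s\lambda}\rangle_1}{s}-\frac{k^{(1)}}{2s^2}.
\]
The transforms of $\Delta$ and $\Lambda$ are $(G-1)L$ and $-(G-1)L/s$. We apply Parseval's formula to $[K_\theta-\gamma^{(1)},\Lambda]+\Delta\Lambda$. On a common contour the three integrands add up to $[G(s)G(-s)-1]L(s)L(-s)/s$, which is zero. One contour has to be moved across $s=0$, leaving the residue of $(G(s)-1)L(s)L(-s)/s$. This residue is $-\frac13\zeta_3[k^{(1)},\langle1\rangle_1]$. It cancels the remaining term $[\gamma^{(1)},\int\Lambda]$, because $\int\Lambda=-\frac13\zeta_3k^{(1)}$ and $\gamma^{(1)}=\langle1\rangle_1+d^{(1)}$.

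After the replacement, $\delta K^{(1)}=\int dz\,\hat P^{(1)}\theta(u)\theta(\lambda-u)$, and $U^{(1)}=d^{(1)}u-k^{(1)}u^2/4$ for $u>0$. The $u$ integrals are elementary and give $\ln c=\ell+a^2X+\Ord(a^3)$, with
\begin{align}
X={}&\frac12\big[\langle\lambda^2\rangle_1,d^{(1)}\big]-\frac1{12}\big[\langle\lambda^3\rangle_1,k^{(1)}\big]-\frac23\zeta_3\beta_0k^{(1)}\nonumber\\
&+\frac12\int dz\,dz'\,\hat P^{(1)}(z)\,\hat P^{(1)}(z')\,(\lambda-\lambda')\min(\lambda,\lambda').
\label{X}
\end{align}

Let $\mathcal P=-kS_N+d+R$ be the Mellin transform of the full PB splitting function. Equation~(\ref{pb}) at $b=0$ reads $\gamma^\PB=\mathcal P-\dot\ell$. Solving $\Gamma^\PB=\Gamma$ then yields
\begin{equation}
\mathcal P=c^{-1}\,\Gamma\,c+2\beta_0a^3X+\Ord(a^4).
\label{kernel}
\end{equation}
At each order the right-hand side contains only lower orders of $P$, so Eqs.~(\ref{softN3LL})--(\ref{kernel}) give the N$^3$LL kernel explicitly. In particular $\mathcal P^{(1)}=\gamma^{(1)}$ and
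\[
\mathcal P^{(2)}=\gamma^{(2)}-\beta_0C^{(1)}+\big[C^{(1)}-\langle\lambda\rangle_1,\gamma^{(1)}\big].
\]
As a check, the $\delta(1-z)$ term of Eq.~(\ref{kernel}) reproduces $d$ in Eq.~(\ref{softN3LL}), which was obtained without computing $c$. The first-order scheme change $C^{(1)}-\langle\lambda\rangle_1$ has the same $\ln(1-z)$ terms as the Monte Carlo scheme of~\cite{Krk}.

\subsection{Matching PB-TMDs with NNLO calculations}
\label{sec:match}

In \cascade\ the transverse momentum is drawn first, and the shower is generated conditionally on it. We use the same order for the whole event. The lepton pair is generated first and is never changed. The radiation at fixed lepton momenta then needs only NLO accuracy. A resummed spectrum followed by splittings that preserve \pt\ is also used in {\sc Geneva}~\cite{Geneva}, and nested \powheg\ steps were proposed for NNLO in~\cite{Campbell}.

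Let $\Phi$ denote $Q$, the rapidity $y$ and the lepton angles in a rest frame of the pair, and let $V=(\Phi,\vpt)$. At fixed $V$ with $\pt>0$, a 1--parton state is specified by the rapidity $\eta$ of the parton. A 2--parton state has rapidities $\eta_{1,2}$ and transverse momenta with $\mathbf q_1+\mathbf q_2=-\vpt$ and $q_1\ge q_2$. We describe it by
\begin{equation}
\eta=\frac{q_1\eta_1+q_2\eta_2}{q_1+q_2},\qquad r=(\mathbf q_2,\eta_2-\eta_1),\qquad v(r)=q_2\min(1,\Delta R_{12}),
\label{map}
\end{equation}
where $\Delta R_{12}$ is the distance in rapidity and azimuth. The change of variables has unit Jacobian, $\eta$ is infrared safe, and all singularities lie at hardness $v=0$. By convexity,
\[
q_1e^{\pm\eta_1}+q_2e^{\pm\eta_2}\ge(q_1+q_2)\,e^{\pm\eta}\ge\pt\,e^{\pm\eta}.
\]
The projection onto $(V,\eta)$ thus never increases the incoming momentum fractions, and every 2--parton state has a physical 1--parton state underlying it.

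The fixed-order ingredients include the parton densities and are summed over flavours. They are the NNLO cross section $\bar\cB(\Phi)$, the tree-level cross sections $\cB_1(V,\eta)$ and $\cB_2(V,\eta,r)$, and the $\Ord(a^2)$ correction $\cB_1'(V,\eta)$ to $\cB_1$, which includes the integral over $r$. We write $\sigma_1=\int d\eta\,\cB_1$ and $\sigma_1'=\int d\eta\,\cB_1'$.

Let $O$ be a bounded, flavour-blind observable that approaches its soft and collinear limits as a power. Denote by $O_n$ its value on the $n$--parton state. In projection-to-Born form~\cite{P2B}, the NNLO prediction is
\begin{equation}
\langle O\rangle_{\rm NNLO}=\int d\Phi\,\bar\cB\,O_0+\int dV d\eta\,\Big[(\cB_1+\cB_1')(O_1-O_0)+\int dr\,\cB_2\,(O_2-O_1)\Big].
\label{nnlo}
\end{equation}

The TMDs of Sec.~\ref{sec:n3ll} give the spectrum
\begin{equation}
W(V)=\sum_{ij}H_{ij}(\Phi)\int d^2k_t\,\cA_i(x_1,\mathbf k_t,Q)\,\cA_j(x_2,\vpt-\mathbf k_t,Q),
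\label{W}
\end{equation}
where $x_{1,2}=Qe^{\pm y}/E_{\rm cm}$ and $H$ is the Born cross section times the two-loop hard factor. Its integral over $\vpt$ is exactly $\sigma_W=\sum H_{ij}f_i^\PB f_j^\PB$. Let $w(\Phi,\pt)$ be the fraction of $\sigma_W$ that lies above \pt, restricted to $[0,1]$. In the physical region we define
\begin{equation}
Y=\sigma_1+\sigma_1'-[W]_{a^2},\qquad M=W+(1-w^2)\,Y,\qquad \Sigma(\Phi,\pt)=\int_{\pt'<\pt}d^2\pt'\,M,
\label{M}
\end{equation}
where $[W]_{a^2}$ is the expansion of $W$ through $a^2$. By Sec.~\ref{sec:tmd} and CSS factorization, $W$ contains all terms $\ln^m(Q/\pt)/\pt^2$ of the fixed-order result, so $Y$ is integrable at $\pt=0$. This would fail without the correction (\ref{shift}).

An event is generated in five steps.

\paragraph{1. Lepton pair.}
Draw $\Phi$ from $\bar\cB_+=\max(\bar\cB,0)$ and $\vpt$ with a \powheg\ Sudakov factor,
\begin{equation}
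\sigma(V)=\bar\cB_+(\Phi)\,g(V)\exp\Big[-\int_{\pt'>\pt}d^2\pt'\,g\Big],\qquad g=\max(M/\Sigma,0).
\label{step1}
\end{equation}
The integral of $g$ over any range of \pt\ is at least the change of $\ln|\Sigma|$ across it, and $\Sigma\to0$ for $\pt\to0$. The exponent therefore diverges, and $\int d^2\pt\,\sigma=\bar\cB_+$ exactly.

\paragraph{2. Type of event.}
With probability $w^2$, treat the event as a 0--parton event. Draw the flavours and $\mathbf k_t$ from the integrand of Eq.~(\ref{W}) with the Born factor for $H$, and run the ordinary PB shower, which is step 5 with $v=\infty$ and $\mu=Q$. Otherwise continue with step 3.

\paragraph{3. First parton.}
Draw two independent candidates $\eta$ and $\eta'$ from $\cB_1/\sigma_1$. For each, evaluate the subtracted NLO integrand at one random radiation point, as in the $\tilde B$ function of \powheg~\cite{FNO} but with the map (\ref{map}). This gives unbiased estimates $\kappa$ and $\kappa'$ of $\cB_1'/\cB_1$, which can have either sign. Keep $\eta$ with probability
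\begin{equation}
\tfrac12\big[1+\tanh(\kappa-\kappa')\big],
\label{choice}
\end{equation}
and keep $\eta'$ otherwise. The subtracted integrand is absolutely integrable, so the radiation point can be sampled such that $\kappa$ has finite variance, and we take this to be done.

The rule (\ref{choice}) has the form of Barker's acceptance probability~\cite{Barker}. As in~\cite{ESME}, negative weights are traded for terms of higher order. Here the normalization at fixed $V$ is also preserved exactly, and any part of $\kappa$ that depends only on $V$ cancels.

\paragraph{4. Second parton.}
Generate $r$ with the \powheg\ probability
\[
\frac{\cB_2}{\cB_1}\,\exp\Big[-\int_{v(r')>v(r)}dr'\,\frac{\cB_2}{\cB_1}\Big]\,dr .
\]
If there is no emission above the hadronic cutoff, set $v$ equal to the cutoff. Assign flavours and colours in proportion to the tree-level contributions.

\paragraph{5. Shower.}
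In~\cite{Source} the matching scale bounds $k_t$, which is the vector sum of the emitted momenta. Two hard emissions that nearly balance pass this bound. We use instead a vetoed TMD $\cA^v$, the solution of Eq.~(\ref{pb}) with $P$ replaced in the real term by
\[
P^v=\max(P,0)\,\theta(v-q).
\]
The maximum is needed because higher-order entries of $P$ can be negative. It is applied only in the showers and in the TMDs they use, whose input is taken non-negative, and never in $W$. For each incoming parton, draw $\mathbf k_t$ from the normalized $\cA^v$ at $\mu=\sqrt{\hat s}$ and evolve backwards with $P^v$ and $\cA^v$.

A backward step from the state $\xi=(i,x,\mathbf k_t)$ at $\mu$ to $\xi'$ at $\mu'$ has the probability density
\[
\Delta_i(\mu,\mu')\,P^v\,\frac{\cA^v(\xi',\mu')}{\cA^v(\xi,\mu)},
\]
where $\Delta_i$ is the PB Sudakov form factor. Together with the term without branching, these probabilities add up to one by the evolution equation. Along a chain the ratios of TMDs cancel, leaving the forward weight of the history times $\prod_n\theta(v-q_n)$, divided by $\cA^v(\xi,\mu)$. The shower thus generates exactly the PB histories in which every emission is softer than $v$, whatever its position in the angular ordering. This is the TMD counterpart of the vetoed shower of~\cite{Nason}.

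Final-state radiation is vetoed at the same $v$. The transverse recoil is given to the harder parton, and the incoming momenta are recomputed from the final state. A shower that would exceed the beam energy is generated again.

\subsection{Accuracy of the matched calculation}

Steps 1--5 use only non-negative, normalized probabilities, so all events have the same positive weight. Our second result concerns their distribution.

\medskip\noindent
\emph{The showered events reproduce Eq.~(\ref{nnlo}) up to $\Ord(a^3)$. They are thus accurate to NNLO for inclusive observables, to NLO for one jet and to leading order for two jets. Their DY \pt\ spectrum is accurate to N$^3$LL.}
\medskip

We begin with the lepton pair. As a distribution in $\vpt$, the expansion of $W+Y$ is the fixed-order cross section through $a^2$. This includes the terms at $\vpt=0$, which are given by the two-loop $H$ and $C$~\cite{CG}. The integral $\sigma_W$ is an ordinary power series in $a(Q)$. The term $w^2Y$ is integrable and of order $a^3$, since $w=\Ord(a)$ at fixed \pt. Outside the physical region $W+Y=\Ord(a^3)$. Hence $\Sigma(\Phi,\infty)=\bar\cB\,[1+\Ord(a^3)]$.

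At fixed $V$ the leading terms of $\bar\cB$, $M$ and $\Sigma$ are positive, so the maxima in step 1 do not affect any order of the expansion. The exponential in Eq.~(\ref{step1}) is then $\Sigma(\Phi,\pt)/\Sigma(\Phi,\infty)$, and
\begin{equation}
\sigma=\mathcal N(\Phi)\,M,\qquad \mathcal N=1+\Ord(a^3).
\label{N}
\end{equation}
In particular $\sigma=\sigma_1+\sigma_1'+\Ord(a^3)$ for $\pt>0$.

Let $\langle O\rangle_V$ be the average over steps 2--5 at fixed $V$. The exact normalization of step 1 gives
\begin{equation}
\langle O\rangle=\int d\Phi\,\bar\cB_+O_0+\int dV\,\sigma(V)\,\big[\langle O\rangle_V-O_0\big].
\label{master}
\end{equation}
Since $\sigma=\Ord(a)$, we need $\langle O\rangle_V$ only through $\Ord(a)$. The 0--parton events have probability $w^2=\Ord(a^2)$ and do not contribute at this order.

In step 3 either candidate can be the one that is kept. The density of the result is therefore
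\[
\frac{\cB_1}{\sigma_1}\,\big[1+\mathbb E\tanh(\kappa-\kappa')\big],
\]
where the average is over both radiation points and over $\eta'$. We have $\mathbb E\kappa=\cB_1'/\cB_1$, $\mathbb E\kappa'=\sigma_1'/\sigma_1$ and $|\tanh x-x|\le x^2$. The density is thus
\begin{equation}
\frac{\cB_1}{\sigma_1}\Big[1+\frac{\cB_1'}{\cB_1}-\frac{\sigma_1'}{\sigma_1}\Big]+\Ord(a^2)=\frac{\cB_1+\cB_1'}{\sigma_1+\sigma_1'}+\Ord(a^2).
\label{eta}
\end{equation}

Step 4 is unitary, so at fixed $(V,\eta)$ it gives the average
\begin{equation}
O_1+\int dr\,\frac{\cB_2}{\cB_1}\,(O_2-O_1)+\Ord(a^2).
\label{second}
\end{equation}
By the veto in step 5, a resolved shower emission requires a harder emission in step 4. The shower therefore changes Eq.~(\ref{second}) only at $\Ord(a^2)$. No emission is counted twice: the shower cannot enter the region covered by step 4, and the two types of event in step 2 are exclusive alternatives at the same $V$.

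Inserting Eqs.~(\ref{N}), (\ref{eta}) and (\ref{second}) into Eq.~(\ref{master}), the factor $\sigma_1+\sigma_1'$ cancels and Eq.~(\ref{nnlo}) follows. Near the singular limits the neglected terms behave as logarithms times $d\pt/\pt$ or $dv/v$. They multiply differences of $O$ that vanish there as a power, so they remain of order $a^3$ after integration.

Finally we consider small \pt, without expanding in $a$. Take a range $\pt<p$ in which $W$ and $M$ are non-negative, and let $\varepsilon=1-w(\Phi,p)$, so that $W$ integrates to $\varepsilon\sigma_W$ over this range. There $\sigma=\mathcal NM$ holds exactly. We compare the matched sample, divided by $\mathcal N$, with the pure PB sample, which is $W$ dressed by the shower of step 2. For any set of events in this range, their cross sections differ by at most $\int d^2\pt\,(1-w^2)(W+|Y|)$. Using $1-w^2\le2(1-w)$ and $\int d^2\pt\,2(1-w)W=\varepsilon^2\sigma_W$, we obtain
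\begin{equation}
\frac{|\sigma_{\rm matched}/\mathcal N-\sigma_{\rm pure\ PB}|}{\varepsilon\,\sigma_W}\;\le\;\varepsilon+\frac{2}{\sigma_W}\int_{\pt<p}d^2\pt\,|Y| .
\label{bound}
\end{equation}
For sets defined by the leptons alone the term $\varepsilon$ is absent, because steps 2--5 do not change $V$. The remaining term vanishes as a power of $p/Q$. The showered DY spectrum therefore has the accuracy of $W$, which is N$^3$LL by Sec.~\ref{sec:n3ll}, and $\mathcal N-1=\Ord(a^3)$ lies beyond that accuracy. This completes the derivation. Since $\varepsilon$ is Sudakov suppressed, Eq.~(\ref{bound}) also shows that the full final state approaches that of the PB shower at small \pt.

The construction has limits. We claim no higher logarithmic accuracy for jet observables, and we have not treated heavy-quark thresholds or flavour-tagged jets. The function $w^2$ is a choice: any $w^n$ with $n\ge2$ gives the same accuracy, so varying $n$ probes the matching uncertainty. The size of the $\Ord(a^3)$ terms at the physical coupling can only be determined numerically.

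\section{Conclusion}

We have shown that angular-ordered PB evolution can reproduce the CSS TMDs, including their coefficient functions, at any logarithmic order, and we have given the kernel explicitly through N$^3$LL. From NNLL on, this is possible only if the relation $q=(1-z)\mu$ is corrected as in Eq.~(\ref{shift}).

With these TMDs we have constructed a fully differential NNLO matching for DY production in which all events have the same positive weight and the N$^3$LL \pt\ spectrum survives the shower. To our knowledge no earlier matching combines these properties. Compared with~\cite{Source}, it adds one order in $\alpha_s$ at large \pt, has no matching scale, and removes the double counting caused by angular ordering.

The method has not been implemented or compared with data. That will require TMD grids for the new kernel, including their dependence on the veto scale, and a new determination of the intrinsic transverse momentum.

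\begin{thebibliography}{99}
\bibitem{CSS} J.~C.~Collins, D.~E.~Soper and G.~Sterman, Nucl. Phys. B \textbf{250} (1985) 199.
\bibitem{PB1} F.~Hautmann, H.~Jung, A.~Lelek, V.~Radescu and R.~Zlebcik, Phys. Lett. B \textbf{772} (2017) 446 [arXiv:1704.01757].
\bibitem{PB2} F.~Hautmann, H.~Jung, A.~Lelek, V.~Radescu and R.~Zlebcik, JHEP \textbf{01} (2018) 070 [arXiv:1708.03279].
\bibitem{Cascade} S.~Baranov \textit{et al.}, Eur. Phys. J. C \textbf{81} (2021) 425 [arXiv:2101.10221].
\bibitem{PBZ} A.~Bermudez Martinez \textit{et al.}, Phys. Rev. D \textbf{100} (2019) 074027 [arXiv:1906.00919].
\bibitem{Source} A.~Bermudez Martinez, L.~I.~Estevez Banos, M.~Fern\'andez Moreira, J.~Girones Dominguez, H.~Jung and R.~Ramos Blazquez, DESY-21-221 [arXiv:2201.03963].
\bibitem{Nason} P.~Nason, JHEP \textbf{11} (2004) 040 [arXiv:hep-ph/0409146].
\bibitem{FNO} S.~Frixione, P.~Nason and C.~Oleari, JHEP \textbf{11} (2007) 070 [arXiv:0709.2092].
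\bibitem{PBNNLL} A.~Bermudez Martinez \textit{et al.}, Phys. Lett. B \textbf{868} (2025) 139762 [arXiv:2412.21116].
\bibitem{PBNNLL2} A.~Ben Mahmoud, F.~Hautmann and A.~Lelek, arXiv:2611.40121.
\bibitem{Favart} L.~Favart, F.~Hautmann, A.~Lelek and L.~Moureaux, arXiv:2612.31239.
\bibitem{MiNNLO} P.~F.~Monni, P.~Nason, E.~Re, M.~Wiesemann and G.~Zanderighi, JHEP \textbf{05} (2020) 143 [arXiv:1908.06987].
\bibitem{Geneva} S.~Alioli \textit{et al.}, arXiv:2102.08390.
\bibitem{Geneva2} A.~Gavardi, R.~von Kuk and M.~A.~Lim, arXiv:2505.14773.
\bibitem{Moments} B.~Assi, R.~Poncelet and J.~Whitehead, arXiv:2610.38712.
\bibitem{ESME} M.~van Beekveld \textit{et al.}, JHEP \textbf{10} (2025) 038 [arXiv:2504.05377].
\bibitem{Moments2} B.~Assi \textit{et al.}, arXiv:2610.02169.
\bibitem{Korchemsky} G.~P.~Korchemsky, Mod. Phys. Lett. A \textbf{4} (1989) 1257.
\bibitem{ESV} M.~G.~Echevarria, I.~Scimemi and A.~Vladimirov, JHEP \textbf{09} (2016) 004 [arXiv:1604.07869].
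\bibitem{Kang} Z.-B.~Kang, K.~Samanta, D.~Y.~Shao and Y.-L.~Zeng, arXiv:2211.08341.
\bibitem{delRio} O.~del Rio, A.~Prokudin, I.~Scimemi and A.~Vladimirov, arXiv:2501.17274.
\bibitem{BN} T.~Becher and M.~Neubert, Eur. Phys. J. C \textbf{71} (2011) 1665 [arXiv:1007.4005].
\bibitem{dFG} D.~de Florian and M.~Grazzini, Nucl. Phys. B \textbf{616} (2001) 247 [arXiv:hep-ph/0108273].
\bibitem{BCdFG} G.~Bozzi, S.~Catani, D.~de Florian and M.~Grazzini, Nucl. Phys. B \textbf{737} (2006) 73 [arXiv:hep-ph/0508068].
\bibitem{PanScales} M.~van Beekveld \textit{et al.}, arXiv:2406.02661.
\bibitem{Krk} S.~Jadach, W.~P{\l}aczek, S.~Sapeta, A.~Si\'odmok and M.~Skrzypek, JHEP \textbf{10} (2015) 052 [arXiv:1503.06849].
\bibitem{Campbell} J.~M.~Campbell, S.~H\"oche, H.~T.~Li, C.~T.~Preuss and P.~Skands, arXiv:2108.07133.
\bibitem{P2B} M.~Cacciari, F.~A.~Dreyer, A.~Karlberg, G.~P.~Salam and G.~Zanderighi, Phys. Rev. Lett. \textbf{115} (2015) 082002 [arXiv:1506.02660].
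\bibitem{Barker} A.~A.~Barker, Aust. J. Phys. \textbf{18} (1965) 119.
\bibitem{CG} S.~Catani and M.~Grazzini, Phys. Rev. Lett. \textbf{98} (2007) 222002 [arXiv:hep-ph/0703012].
\end{thebibliography}

\end{document}
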